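\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\lieso}{\mathfrak{so}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GIT}{/\!\!/}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
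\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Moment maps for quivers and locally free representations]{On the singularities of moment map fibers for quivers and locally free representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a quiver. We determine all dimension vectors and parameters for which the fiber of the moment map, \emph{i.e.} the representation scheme of the deformed preprojective algebra, is normal of the expected dimension. We also decide, in terms of weights, when an irreducible null-fiber is normal for an arbitrary locally free representation of a reductive group. In both settings the only obstruction is an element of square zero in a slice of rank one. Such elements also obstruct rational singularities: for every $k$, we find a $k$-large representation whose null-fiber is not log canonical.
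\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\gg$, acting linearly on a finite dimensional space $V$. The induced action on the symplectic space $V\oplus V^*$ is Hamiltonian, with moment map
\[
\mu:V\oplus V^*\longrightarrow\gg^*,\qquad \mu(x,\varphi)(\xi)=\varphi(\xi\cdot x).
\]

The best known examples come from quivers. There, the fibers $\mu^{-1}(\lambda)$ over $G$-fixed points parametrize the modules of a given dimension vector $\alpha$ over a deformed preprojective algebra. Crawley-Boevey \cite{CB01} characterized the flatness of $\mu$ and the existence of simple modules by comparing the number of parameters $p(\alpha)$ with $\sum p(\beta_j)$, for the decompositions $\alpha=\sum\beta_j$ into roots. When simple modules exist, the fiber is a reduced and irreducible complete intersection. He later proved that its quotient by $G$ is normal, and pointed out that the fiber itself need not be \cite[\S1]{CB03}. To our knowledge, the problem of deciding when it is normal has remained open. Sufficient conditions were obtained by Kraft and Procesi for certain quivers of type $A$ \cite{KP79}, by Budur for one vertex with at least two loops \cite{Bud21}, and by Vernet for totally negative quivers \cite{Ver22}. We settle the problem in Theorem~\ref{thm_quiver}: the fiber is normal exactly when $p(\alpha)-\sum p(\beta_j)\geqslant2$ for each decomposition in which a real root is repeated.

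The strategy is borrowed from Bulois \cite{Bul18}, who treated tori and stable locally free $\theta$-representations. He used Serre's criterion to localize non-normality on a divisor, and the heredity of his hypotheses to reach a representation of rank one. He then listed the $\theta$-representations of rank one and tested the exceptional ones by computer. We carry out this reduction with symplectic slices, which exist for any representation. The new ingredient is a criterion that replaces the list: in rank one, normality fails if and only if some non-zero element of $\gg$ has square zero on $V$ (Corollary~\ref{cor_rank_one}). This gives a necessary and sufficient condition on the weights for any locally free representation with irreducible null-fiber (Theorem~\ref{thm_general}). In this generality, it was known that $2$-modularity is sufficient \cite{Pan94,Sch95}, and that normality amounts to a dimension bound on the singular nilpotent points of all slices \cite[Proposition~2.16]{HSS24}.

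Herbig, Schwarz and Seaton \cite{HSS24} asked when $\mu^{-1}(0)$ has rational singularities. They showed that this holds for most representations of a given semisimple group. For sums of the defining representations of a classical group, it holds as soon as $\mu^{-1}(0)$ is a reduced and irreducible complete intersection. The results of \cite{Bud21,Ver22} also give rational singularities. Elements of square zero provide a necessary condition (Proposition~\ref{prop_rat}). It shows that, for some wild quivers, only finitely many of the null-fibers containing simple modules have rational singularities (Corollary~\ref{cor_bipartite}). It also shows that $k$-largeness is not sufficient, whatever $k$ is (Theorem~\ref{thm_large}).

We do not obtain a characterization of rational singularities. Neither do we treat fibers of excess dimension, such as the commuting scheme, for which we refer to the recent preprint \cite{SY26}.

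\section{Generalities}\label{gener}

This section sets up the reduction to rank one. We write $N_V$ for the scheme $\mu^{-1}(0)$, and we call $2\dim V-\dim G$ the \emph{expected dimension} of a fiber of $\mu$. The stabilizer in $\gg$ of a point $m$ is $\gg^m$. A point is \emph{nilpotent} if $0$ lies in the closure of its orbit. The rank of an operator $\xi$ on a module $U$ is $\rk_U\xi$, so that $\rk_\gg\xi=\dim G\cdot\xi$ for $\xi\in\gg$. Finally, we put $V_{(r)}:=\{x\in V\mid\dim\gg^x=r\}$.

\begin{definition}
Let $k\geqslant1$. We say that $(G,V)$ is
\begin{itemize}
\item \emph{locally free} if $V_{(0)}\neq\emptyset$; its \emph{rank} is then $\dim V-\dim G$;
\item \emph{$k$-modular} if $\codim V_{(r)}\geqslant r+k$ for all $r\geqslant1$;
\item \emph{$k$-large} if it is $k$-modular, its principal isotropy groups are finite, and the union of the principal orbits has a complement of codimension at least $k$.
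\end{itemize}
An \emph{element of square zero} is a non-zero $\xi\in\gg$ with $\xi\cdot(\xi\cdot V)=0$.
\end{definition}

The next statement can be found in \cite{Pan94}, \cite[Corollary~1.7]{Bul18} and \cite[Proposition~2.7]{HSS24}.

\begin{proposition}\label{known}
\begin{enumerate}[label=(\roman*)]
\item The following are equivalent: $(G,V)$ is $1$-modular; $(G,V)$ is locally free and $N_V$ is irreducible; $N_V$ is irreducible of the expected dimension. In that case $N_V$ is reduced.
\item If $N_V$ has the expected dimension, it is a complete intersection with singular locus $\{m\in N_V\mid\gg^m\neq0\}$. It is then normal if and only if this locus has codimension at least $2$.
\item If $(G,V)$ is $2$-modular, then $N_V$ is factorial.
\end{enumerate}
\end{proposition}

Replacing a summand of $V$ by its dual does not change $N_V$. By (i), this operation preserves $1$-modularity.

Modularity can also be read on $\gg$, by a classical double count. For $\xi\in\gg$ and for a subtorus $S\subset G$, we set
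\[
\Delta_V(\xi):=\rk_V\xi-\rk_\gg\xi,\qquad \Delta_V(S):=\codim_VV^S-\codim_\gg\gg^S .
\]
Let $\chi:\gg\to\gg\GIT G$ be the adjoint quotient. The empty set has dimension $-\infty$.

\begin{lemma}\label{dual}
The representation $(G,V)$ is $k$-modular if and only if, for each integer $d$,
\[
\dim\chi\big(\{\xi\neq0\mid\Delta_V(\xi)=d\}\big)\leqslant d-k .
\]
\end{lemma}

\begin{proof}
Let $I:=\{(\xi,x)\in\gg\times V\mid\xi\neq0,\ \xi\cdot x=0\}$. Projecting to $V$ gives $\dim I=\max_{r\geqslant1}(\dim V_{(r)}+r)$. So $k$-modularity means that $\dim I\leqslant\dim V-k$.

Let $J$ be the set of non-zero $\xi$ with $\rk_V\xi=a$ and $\rk_\gg\xi=b$. Each fiber of $\chi$ contains finitely many orbits, hence $\dim J=\dim\chi(J)+b$. The part of $I$ above $J$ therefore has dimension $\dim\chi(J)+\dim V-(a-b)$.
\end{proof}

In particular, if $(G,V)$ is $1$-modular and $G\neq\{1\}$, then
\begin{equation}\label{ineq}
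\Delta_V(\xi)\geqslant1,\qquad\Delta_V(S)\geqslant\dim S+1,\qquad\dim V\geqslant\dim G+1
\end{equation}
for all $\xi\neq0$ and $S\neq\{1\}$. The second inequality comes from the general elements of the Lie algebra of $S$, and the third from $0\in V_{(\dim G)}$.

The following fact is well known. For quivers without loops it goes back to Lusztig \cite{Lus91}.

\begin{lemma}\label{isotropic}
Let $L\subset N_V$ be a $G$-stable irreducible closed subvariety consisting of nilpotent points. Then $L$ is isotropic, so $\dim L\leqslant\dim V$.
\end{lemma}

\begin{proof}
By the Hilbert--Mumford criterion, $L=\overline{G\cdot Y}$ for some smooth locally closed $Y\subset L$ contained in the sum of the positive weight spaces of a one-parameter subgroup. This sum is isotropic for the symplectic form $\omega$. At a general $m\in Y$, we have $T_mL=\gg\cdot m+T_mY$. Since $\mu$ vanishes on $L$, we also have $T_mL\subset\Ker d_m\mu=(\gg\cdot m)^\perp$. Hence $\omega$ vanishes on $T_mL$.
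\end{proof}

We now recall the symplectic slice theorem, see \cite[\S4]{CB03}, \cite{Los06} and \cite[Theorem~2.2]{HSS24}. Let $X=\mu^{-1}(\lambda)$ with $\lambda\in(\gg^*)^G$, and let $m\in X$ have a closed orbit. The identity component $H$ of $G_m$ is reductive. As a symplectic $H$-module,
\[
(\gg\cdot m)^\perp/\gg\cdot m=E\oplus W\oplus W^*,
\]
where $H$ acts trivially on $E$ and $W^H=0$ \cite[Lemma~3.10]{HSS20}. We call $(H,W)$ a \emph{slice} of $X$. The theorem says that $X$ and $G\times^{G_m}(E\times N_W)$ are equivariantly isomorphic, as complex spaces, on saturated neighborhoods of $G\cdot m$ and of the zero section. We will use the following consequences.
\begin{itemize}
\item $X$ is normal (resp. has the expected dimension) if and only if this holds for $N_W$, for each slice $(H,W)$.
\item After rescaling, a non-zero point $m'\in N_W$ with closed orbit yields a point of $X$ with closed orbit. Its stabilizer has Lie algebra $\hh^{m'}\neq\hh$.
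\item There is an isomorphism of $H$-modules
\begin{equation}\label{virtual}
V\oplus V^*\oplus\hh^{\oplus2}\cong E\oplus W\oplus W^*\oplus\gg^{\oplus2}.
\end{equation}
\end{itemize}

The next two lemmas play the role of \cite[Lemmas~4.5 and~4.8]{Bul18}.

\begin{lemma}\label{hereditary}
If $(G,V)$ is $1$-modular, so is every slice of $N_V$.
\end{lemma}

\begin{proof}
By \eqref{virtual}, $\Delta_W$ is the restriction of $\Delta_V$ to $\hh$. Since $\hh\GIT H\to\gg\GIT G$ is finite, Lemma~\ref{dual} applies.
\end{proof}

By a \emph{singular Lagrangian} of $N_V$ we mean a $G$-stable irreducible closed isotropic subvariety of dimension $\dim V$ contained in the singular locus of $N_V$.

\begin{lemma}\label{reduction}
Assume that all slices of $X$ are $1$-modular and that $X$ is not normal. Then $X$ has a slice $(H,W)$ of rank one such that $N_W$ contains a singular Lagrangian.
\end{lemma}

\begin{proof}
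Among the closed orbits of the non-normal locus of $X$, choose one whose stabilizer has minimal dimension. Let $(H,W)$ be its slice. As $N_W$ is not normal, $H\neq\{1\}$ and the singular locus of $N_W$ has a component $L$ of codimension one. It is an $H$-stable cone of non-normal points. By minimality, its only closed orbit is $\{0\}$. By Lemma~\ref{isotropic}, $L$ is isotropic and
\[
2\dim W-\dim H-1=\dim L\leqslant\dim W .
\]
The last inequality of \eqref{ineq} forces equality.
\end{proof}

Conversely, here is a way to produce singular Lagrangians.

\begin{lemma}\label{conormal}
Let $\af\subset\gg$ be a subspace such that $\af\cdot(\af\cdot V)=0$. Then $N_V$ contains a $G$-stable irreducible Lagrangian subvariety $L$ with $\dim\gg^m\geqslant\dim\af$ for all $m\in L$.
\end{lemma}

\begin{proof}
Let $K\subset V$ be the subspace killed by $\af$. It contains $\af\cdot V$. Let $Z:=\overline{G\cdot K}$ and let $L$ be the closure of the conormal bundle of the smooth locus of $Z$. It is Lagrangian, and it lies in $N_V$ because $Z$ is $G$-stable.

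Let $x\in K$ be a smooth point of $Z$ and let $\varphi$ be conormal to $Z$ at $x$. Then $\varphi$ vanishes on $K\subset T_xZ$, hence on $\af\cdot V$. So $\af$ kills both $x$ and $\varphi$. The $G$-translates of such pairs are dense in $L$, and we conclude by semicontinuity.
\end{proof}

\section{Null-fiber of the moment map - rank one case}\label{sec_one}

For a one-parameter subgroup $\rho$ of $G$, we define
\begin{equation}\label{defPhi}
\Phi_V(\rho):=\sum_{w}\phi(w)-\sum_{a}\phi(a),\qquad\phi(t):=\max(|t|-1,0),
\end{equation}
where $w$ and $a$ run over the weights of $\rho$ on $V$ and on $\gg$ respectively, counted with multiplicities.

\begin{theorem}\label{thm_one}
Assume that $(G,V)$ is $1$-modular of rank one.
\begin{enumerate}[label=(\roman*)]
\item If $\gg$ has an element of square zero, then $N_V$ is not normal and $\Phi_V(\rho)<0$ for some $\rho$.
\item Otherwise, $N_V$ has no singular Lagrangian and $\Phi_V(\rho)\geqslant0$ for all $\rho$.
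\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Let $\xi$ be of square zero. Since $\dim N_V=\dim V+1$, Lemma~\ref{conormal} with $\af=\C\xi$ gives a divisor of singular points. The action of $\gg$ is faithful, so $\xi$ is nilpotent. Let $\rho$ be the one-parameter subgroup given by an $\liesl_2$-triple containing $\xi$. Its weights on $V$ lie in $\{-1,0,1\}$, and $2$ is a weight on $\gg$. Thus $\Phi_V(\rho)<0$.
\end{proof}

Part (ii) occupies the rest of the section. We first constrain the stabilizers along a singular Lagrangian (Lemma~\ref{stab}). Then we show that few representations of rank one lack elements of square zero (Proposition~\ref{list}), and we compare the two statements.

Write $M:=V\oplus V^*$. Given a non-zero nilpotent $\xi\in\gg$, choose an $\liesl_2$-triple $(\xi,h,f)$. The kernel of $\xi$ on $M$ is $M_0\oplus R$, where $M_0$ is the subspace killed by the triple and $R$ is the intersection of this kernel with $\xi\cdot M$.

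\begin{lemma}\label{stab}
Assume that $(G,V)$ is $1$-modular, and let $L$ be a singular Lagrangian of $N_V$. For $m$ general in $L$, the algebra $\gg^m$ consists of nilpotent elements. If a non-zero nilpotent orbit $\OO=G\cdot\xi$ meets $\gg^m$ for general $m\in L$, then
\begin{equation}\label{key}
\rk_V\xi^2\leqslant\dim\OO-1 .
\end{equation}
If equality holds, then moreover:
\begin{enumerate}[label=(\roman*)]
\item $\xi$ has no Jordan block of size $2$ on $V$;
\item either $M_0=0$, or $\omega(\gg\cdot m_0,R)=0$ for some non-zero $m_0\in M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L^\circ$ be the set of smooth points of $L$ where $\dim\gg^m$ is minimal. Take $m\in L^\circ$, $s\in\gg^m$, and put $T:=T_mL$. The stabilizers form a vector bundle on $L^\circ$. Extend $s$ to a local section and differentiate the relation $s(m')\cdot m'=0$. This gives $s\cdot T\subset\gg\cdot m\subset T$. If $s$ is semisimple, then
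\[
s\cdot T=s^2\cdot T\subset[s,\gg]\cdot m,
\]
so $\rk_Ts\leqslant\rk_\gg s$. As $M/T\cong T^*$, we have $\rk_Vs=\rk_Ts$. Hence $\Delta_V(s)\leqslant0$, and $s=0$ by \eqref{ineq}. Since $\gg^m$ is stable under Jordan decomposition, the first assertion follows.

The variety $\{(\eta,m)\in\OO\times L^\circ\mid\eta\cdot m=0\}$ dominates $L^\circ$, and its fibers over $L^\circ$ are stable under scaling of $\eta$. Its dimension is thus at least $\dim V+1$. So its fiber over $\xi$, namely $L^\circ\cap(M_0\oplus R)$, has a component $F$ with
\[
\dim F\geqslant\dim V+1-\dim\OO .
\]
On $M_0\oplus R$, the form $\omega$ is the pull-back of a symplectic form on $M_0$. Since $F$ is isotropic, so is the closure $F_0$ of its projection to $M_0$. Counting Jordan blocks, we get
\[
\dim F\leqslant\dim F_0+\dim R\leqslant\tfrac12\dim M_0+\dim R=\dim V-\rk_V\xi^2 .
\]
This proves \eqref{key}.

In case of equality, $\dim F_0=\frac12\dim M_0$ and $\mu$ vanishes on $\overline F=F_0+R$. Expanding $\mu(m_0+r)$ in $r\in R$, we find that $\mu$ vanishes on $R$ and that $\omega(\gg\cdot m_0,R)=0$ for all $m_0\in F_0$. The latter gives (ii). If $V$ had a $2$-dimensional irreducible $\liesl_2$-summand, the highest weight vectors $x$ of this summand and $\varphi$ of its dual would satisfy $(x,\varphi)\in R$ and $\varphi(f\cdot x)\neq0$. This gives (i).
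\end{proof}

We denote by $S^j$ the irreducible $\liesl_2$-module of dimension $j+1$, and we put $\gg':=[\gg,\gg]$.

\begin{proposition}\label{list}
Assume that $(G,V)$ is $1$-modular of rank one, without elements of square zero. Then $(\gg',V)$ is of one of the following types.
\begin{enumerate}[label=(\alph*)]
\item All simple factors of $\gg'$ are isomorphic to $\liesl_2$, and at most one of them acts non-trivially on each irreducible summand of $V$.
\item $\gg'=\liesl_3$, and $V$ is $S^3\C^3$ or its dual.
\item $\gg'=\liesl_2\times\liesl_2$ and $V=(S^2\otimes S^1)\oplus(S^0\otimes S^2)$.
\item $\gg'=\liesl_2\times\liesl_2$ and $V=(S^2\otimes S^0)\oplus(S^1\otimes S^1)\oplus(S^0\otimes S^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an irreducible $G$-variety $Z$, let $d(Z)$ be the codimension of a general orbit. This number cannot increase under a dominant equivariant rational map. For $Z\subset V$ closed, irreducible and $G$-stable, we have
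\begin{equation}\label{star}
d(Z)\leqslant1,\quad\text{with equality only if }Z=V.
\end{equation}
Indeed, if the general stabilizer on $Z$ has dimension $r\geqslant1$, then $\dim Z\leqslant\dim V-r-1=\dim G-r$, so $d(Z)=0$. If $r=0$, then $d(Z)=\dim Z-\dim G$.

Call an irreducible module $A$ over a simple Lie algebra $\sfr$ \emph{heavy} if a long root vector has non-zero square on $A$. This means that the highest weight takes a value at least $2$ on the coroot of the highest root. For $\liesl_n$, the irreducible modules which are not heavy are the $\Lambda^j\C^n$. By Weyl's dimension formula (see also the tables of \cite{Lub01}), the heavy modules with $\dim A\leqslant\dim\sfr+2$ are, up to duality,
\begin{equation}\label{small}
\text{the adjoint modules},\quad S^2\C^n,\quad S^3\C^2,\quad S^4\C^2,\quad S^3\C^3 ,
\end{equation}
where $\sfr$ is special linear in the last four cases. It follows that every heavy module satisfies $\dim A\geqslant3$ and $\dim\sfr\leqslant2\dim A-3$. Hence, for $l\geqslant2$ heavy modules $A_i$ over simple algebras $\sfr_i$,
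\begin{equation}\label{twoheavy}
\prod_{i=1}^l\dim A_i>\sum_{i=1}^l(2\dim A_i-3)+2\geqslant\sum_{i=1}^l\dim\sfr_i+2 .
\end{equation}

Decompose $V$ into irreducible summands. By hypothesis, for each simple factor $\sfr$ of $\gg'$ we can choose a summand $U_\sfr$ having a heavy $\sfr$-module $A_\sfr$ as a tensor factor.

If $V$ is irreducible, the center of $\gg$ has dimension at most one, so $\dim V-\dim\gg'\in\{1,2\}$. By \eqref{twoheavy} and \eqref{small}, we are in case (a) or (b). From now on $V$ is reducible.

\medskip
\noindent\emph{Step 1: heavy factors.}
Let $U=A\otimes B$ be a summand, where $A$ is a non-trivial module over some of the simple factors and $B$ is a module over the rest of $\gg$. Let $C(U,A)\subset U$ be the cone of tensors $a\otimes b$. It maps rationally onto $\PP(A)$, and it equals $U$ only if $\dim B=1$. Likewise, for $r\leqslant\min(\dim A,\dim B)$, the tensors of rank at most $r$ map rationally onto the Grassmannian $\Gr(r,A)$. By \eqref{star}, all these Grassmannians have an open orbit.

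Take $r=1$. By \eqref{small}, a heavy tensor factor of a summand is $S^2\C^n$ or $S^3\C^2$, up to duality. So each simple factor $\sfr$ is some $\liesl_n$, and the stabilizer $\kk_\sfr\subset\sfr$ of a point of the open orbit of $\PP(A_\sfr)$ is $\lieso_n$ or $0$ respectively. By \eqref{twoheavy}, no summand has two heavy factors. In particular, the $U_\sfr$ are pairwise distinct.

\medskip
\noindent\emph{Step 2: two forbidden configurations.}
Let $n\geqslant3$. Up to dualizing summands, $V$ cannot contain three summands of either of the forms
\begin{equation}\label{forbidden}
\C^n\oplus\C^n\oplus S^2\C^n,\qquad S^2\C^2\oplus(\C^2\otimes\C^n)\oplus S^2\C^n ,
\end{equation}
over $\liesl_n$ and $\liesl_2\times\liesl_n$ respectively. Indeed, dualizing preserves $1$-modularity, so we may assume that they appear as written. Let $Z$ be the union, over all planes $P\subset\C^n$, of the subspaces obtained by replacing $\C^n$ with $P$. It is a proper closed irreducible $G$-stable subset of $V$. A general element of $Z$ determines two pairs of points on the line $\PP(P)$, and their cross-ratio is not constant. So $d(Z)\geqslant1$, against \eqref{star}.

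\medskip
\noindent\emph{Step 3: a summand involves two simple factors.}
Let $U=A\otimes A'\otimes B$ be a summand, where $A$ and $A'$ are non-trivial modules of dimensions $a$ and $a'$ over $\sfr=\liesl_n$ and $\sfr'=\liesl_{n'}$. We will use that $\lieso_a\times\lieso_{a'}$ has $\min(a,a')$ algebraically independent homogeneous invariants on $\C^a\otimes\C^{a'}$. Its orbits in the projectivization thus have codimension at least $\min(a,a')-1$. Note also that $\kk_\sfr$ preserves a non-degenerate quadratic form on each $\Lambda^j\C^n$.

Assume first that $A$ is heavy, so that $A'$ is not. Put
\[
Z:=C(U,A\otimes A')\times C(U_{\sfr'},A_{\sfr'})\subset V .
\]
Then $d(Z)\geqslant d'$, where $d'$ is the codimension of a general orbit of $\sfr\times\kk_{\sfr'}$ in $\PP(A\otimes A')$. Since $\Gr(2,A)$ has an open orbit, $2(a-2)\leqslant n^2-1$. So $A$ is $S^2\C^2$ or $S^2\C^3$, up to duality. If $A=S^2\C^3$, then $a'=2$, because $\dim\Gr(3,A)=9>8$. This gives $d'\geqslant11-8-1=2$, which is excluded. Hence $A=S^2\C^2$, on which $\sfr$ acts as $\lieso_3$, and $d'\geqslant\min(3,a')-1$. By \eqref{star}, $a'=2$ and $Z=V$. Finally, $1\geqslant d'\geqslant5-3-\dim\kk_{\sfr'}$ forces $A_{\sfr'}=S^2\C^2$. This is case (c).

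Assume now that neither $A$ nor $A'$ is heavy, with $a\leqslant a'$. Put
\[
Z:=C(U,A\otimes A')\times C(U_\sfr,A_\sfr)\times C(U_{\sfr'},A_{\sfr'})\subset V .
\]
Now $d(Z)\geqslant d'$, where $d'$ is the codimension of a general orbit of $\kk_\sfr\times\kk_{\sfr'}$ in $\PP(A\otimes A')$. As $d'\geqslant a-1$, we get $a=n=2$, $Z=V$ and
\[
2a'\leqslant2+\dim\kk_\sfr+\dim\kk_{\sfr'}\leqslant3+\tbinom{n'}2 .
\]
This excludes $A'=\Lambda^j\C^{n'}$ for $2\leqslant j\leqslant n'-2$. So $A'$ is $\C^{n'}$ or its dual, and $n'=2$ by the argument of Step~2. (If $A_\sfr=S^3\C^2$, that argument applies with five points on $\PP(P)$.) The first inequality then forces $\kk_\sfr\neq0$ and $\kk_{\sfr'}\neq0$. This is case (d).

\medskip
\noindent\emph{Step 4: each summand involves at most one simple factor.}
We must exclude a factor $\sfr=\liesl_n$ with $n\geqslant3$. Let $U_1,\dots,U_l$ be the summands, other than $U_\sfr=S^2\C^n$, on which $\sfr$ acts non-trivially. A root vector $e\in\sfr$ has rank $n$ on $U_\sfr$ and rank $2n-2$ on $\gg$. So \eqref{star} and \eqref{ineq} give
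\[
\sum_i(\dim U_i-1)\leqslant\tbinom n2+1,\qquad\sum_i\rk_{U_i}e\geqslant n-1 .
\]
We argue up to duality. The first inequality excludes $S^2\C^n$, as well as $\Lambda^j\C^n$ for $3\leqslant j\leqslant n-3$. If $n\geqslant4$ and $\Lambda^2\C^n$ occurs, it forces $l=1$. This contradicts the second inequality, since $e$ has rank $n-2$ on $\Lambda^2\C^n$. So every $U_i$ is $\C^n$, and $l\geqslant n-1\geqslant2$. This is the first configuration of \eqref{forbidden}. Hence we are in case (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_one} (ii)]
Suppose that $L$ is a singular Lagrangian. There are finitely many nilpotent orbits, so Lemma~\ref{stab} applies to some $\OO=G\cdot\xi$. In case (a) of Proposition~\ref{list}, if an element of $\gg'$ kills a point of $M$, so does each of its simple components. There we may take $\xi$ in a single simple factor.

Assume that $\xi$ lies in a simple factor $\liesl_2$. Then $\dim\OO=2$ and $\xi^2\neq0$, so \eqref{key} is an equality. By Lemma~\ref{stab}~(i), $\xi$ has one Jordan block of size $3$ on $V$, and all the others have size $1$. Then $\Delta_V(\xi)=0$, against \eqref{ineq}.

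The remaining orbits are listed in Table~\ref{orbits}. The second row violates \eqref{key}, while the first and third violate Lemma~\ref{stab}~(i). For the last row, identify $S^1\otimes S^1$ and its dual with the space of $2\times2$ matrices, paired by the trace, the diagonal $\liesl_2=\langle e,h,f\rangle$ acting by commutators. Then $M_0$ is spanned by the two identity matrices. The element $(f,0)\in\gg'$ sends each of them to $\pm f$, which pairs non-trivially with the matrix $e\in R$ of the other copy. This violates Lemma~\ref{stab}~(ii). So $L$ does not exist.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $\xi$ & Jordan blocks on $V$ & $\rk_V\xi^2$ & $\dim\OO-1$\\
\hline
(b) & minimal & $4,3,2,1$ & $3$ & $3$\\
(b) & regular & $7,3$ & $6$ & $5$\\
(c) & regular & $4,3,2$ & $3$ & $3$\\
(d) & regular & $3,3,3,1$ & $3$ & $3$\\
\hline
\end{tabular}
\smallskip
\caption{Orbits not contained in a factor $\liesl_2$}\label{orbits}
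\end{table}

We turn to $\Phi_V(\rho)$, and fix a maximal torus containing $\rho$. To each positive root $\gamma$ we can attach two vectors of a weight basis of $V$ whose weights differ by $2\gamma$, with no vector used twice. For a factor $\sfr=\liesl_2$, take them in $U_\sfr$. In case (b), take the monomials $x_i^2x_k$ and $x_j^2x_k$, where $\{i,j,k\}=\{1,2,3\}$. Since $\phi$ is even and convex,
\[
\phi(c+a)+\phi(c-a)\geqslant\phi(a)+\phi(-a)
\]
for all real numbers $a$ and $c$. Summing over the positive roots gives $\Phi_V(\rho)\geqslant0$.
\end{proof}

\section{Null-fiber of the moment map - locally free case}\label{sec_general}

Since $N_V$ is a cone, it can be normal only if it is irreducible. In this section $(G,V)$ is locally free and $N_V$ is irreducible. In other words, $(G,V)$ is $1$-modular.

\begin{definition}
A subtorus $S\subset G$ is \emph{critical} if
\[
\codim_VV^S=\codim_\gg\gg^S+\dim S+1 .
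\]
\end{definition}

\begin{lemma}\label{critical}
\begin{enumerate}[label=(\roman*)]
\item If $(H,W)$ is a slice of rank one of $N_V$ and $S$ is a maximal torus of $H$, then $W^S=0$ and $S$ is critical.
\item Each critical torus lies in $H$, for some slice $(H,W)$ of rank one of $N_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $H\neq\{1\}$, because $W\neq0$ and $W^H=0$. By \eqref{virtual},
\[
\Delta_V(S)=\Delta_W(S)=\dim S+1-\dim W^S ,
\]
and we conclude with \eqref{ineq}.

(ii) Let $S$ be critical. Among the $S$-fixed points of $N_V$ with closed $G$-orbit, choose one whose stabilizer has minimal dimension. Let $(H,W)$ be its slice, and let $C$ be the centralizer of $S$ in $H$. The $S$-fixed points of $N_W$ form the null-fiber $N'$ of the representation $(C/S,W^S)$. By Luna's criterion \cite{Lun75}, a point of $N'$ with closed $C$-orbit has a closed $H$-orbit. By minimality, such a point is zero. So $N'$ consists of nilpotent points, and Lemma~\ref{isotropic} gives
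\[
2\dim W^S-\dim C/S\leqslant\dim N'\leqslant\dim W^S .
\]
Therefore $\dim W^S-\dim\hh^S\leqslant-\dim S$, and
\[
\dim W-\dim H=\Delta_W(S)+\dim W^S-\dim\hh^S\leqslant1 .
\]
Equality holds by Lemma~\ref{hereditary} and \eqref{ineq}.
\end{proof}

\begin{theorem}\label{thm_general}
Let $(G,V)$ be a locally free representation of a connected reductive group such that $\mu^{-1}(0)$ is irreducible. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The scheme $\mu^{-1}(0)$ is normal.
\item No slice of rank one of $\mu^{-1}(0)$ has an element of square zero.
\item The integer $\Phi_V(\rho)$ of \eqref{defPhi} is non-negative for every one-parameter subgroup $\rho$ of every critical torus.
\end{enumerate}
\end{theorem}

\begin{proof}
All slices are $1$-modular by Lemma~\ref{hereditary}. So (i) implies (ii) by Theorem~\ref{thm_one}~(i). If (i) fails, Lemma~\ref{reduction} gives a slice of rank one with a singular Lagrangian. By Theorem~\ref{thm_one}~(ii), this slice has an element of square zero.

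By \eqref{virtual}, $\Phi_W(\rho)=\Phi_V(\rho)$ for each slice $(H,W)$ and each one-parameter subgroup $\rho$ of $H$. Hence, by Lemma~\ref{critical}, (iii) means that $\Phi_W\geqslant0$ for all slices of rank one. This is equivalent to (ii) by Theorem~\ref{thm_one}.
\end{proof}

\begin{remark}
Condition (iii) is a finite test. By \eqref{ineq}, a critical subtorus of a maximal torus is the connected kernel of the weights and roots which are trivial on it. So there are finitely many such subtori. By the proof of Theorem~\ref{thm_one}~(i), it is enough to test the $\rho$ which come from $\liesl_2$-triples.
\end{remark}

Combining Theorems~\ref{thm_one} and~\ref{thm_general}, we obtain:

\begin{corollary}\label{cor_rank_one}
A $1$-modular representation of rank one has a normal null-fiber if and only if it has no element of square zero.
\end{corollary}

\begin{remark}
This explains the computer calculation of \cite[Lemma~4.11]{Bul18}. The five non-normal examples found there are representations $(\mathfrak l_0,\mathfrak l_1)$ coming from inner gradings of an algebra $\mathfrak l$ of type $E$, with $\mathfrak l_0$ non-abelian. A root vector $e\in\mathfrak l_0$ satisfies $(\ad e)^2\mathfrak l=\C e$, so it has square zero on $\mathfrak l_1$. In the three exceptional normal examples, $[\mathfrak l_0,\mathfrak l_0]=\liesl_2$ and $\mathfrak l_1$ contains $S^2$ or $S^3$.
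\end{remark}

\section{Fibers of the moment map - quiver case}\label{sec_quiver}

Our reference for this section is \cite{CB01}. Let $Q$ be a finite quiver, possibly with loops, with vertex set $Q_0$. For dimension vectors $\beta$ and $\gamma$, put
\[
\langle\beta,\gamma\rangle:=\sum_i\beta_i\gamma_i-\sum_{i\to j}\beta_i\gamma_j,\quad
(\beta,\gamma):=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle,\quad
p(\beta):=1-\langle\beta,\beta\rangle .
\]
A root $\beta$ satisfies $p(\beta)\geqslant0$, and it is \emph{real} if $p(\beta)=0$. Fix a dimension vector $\alpha\neq0$ and $\lambda\in\C^{Q_0}$ with $\lambda\cdot\alpha=0$. Let $\mu_\alpha$ be the moment map of $G=\GL(\alpha)/\C^\times$ acting on $V=\Rep(Q,\alpha)$. Then $\lambda$ is a $G$-fixed point of $\gg^*$, and $\dim V-\dim G=p(\alpha)$. The expected dimension of $\mu_\alpha^{-1}(\lambda)$ is $\alpha\cdot\alpha-1+2p(\alpha)$.

Let $R_\lambda^+$ be the set of positive roots $\beta$ with $\lambda\cdot\beta=0$. A \emph{decomposition} of $\alpha$ is an expression $\alpha=\beta^1+\dots+\beta^r$ with $r\geqslant2$ and all $\beta^j\in R_\lambda^+$. Its \emph{defect} is $p(\alpha)-\sum_jp(\beta^j)$. Let $\Sigma_\lambda$ be the set of elements of $R^+_\lambda$ all of whose decompositions have positive defect.

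By \cite[Theorem~1.2]{CB01}, the fiber $\mu_\alpha^{-1}(\lambda)$ contains a simple module if and only if $\alpha\in\Sigma_\lambda$. It is then reduced and irreducible of the expected dimension, and its general point is simple. In particular, there are infinitely many simple modules of dimension vector $\alpha\in\Sigma_\lambda$ when $p(\alpha)>0$.

\begin{theorem}\label{thm_quiver}
The scheme $\mu_\alpha^{-1}(\lambda)$ is non-empty, normal and of the expected dimension if and only if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item $\alpha\in\Sigma_\lambda$.
\item Every decomposition of $\alpha$ in which some real root occurs at least twice has defect at least $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X:=\mu_\alpha^{-1}(\lambda)$. Its closed orbits are the classes of semisimple modules, and its slices are described in \cite[\S4]{CB03}. Consider a module $\bigoplus_jY_j^{\oplus k_j}$, where the $Y_j$ are pairwise non-isomorphic simple modules of dimension vectors $\gamma^j\in\Sigma_\lambda$. Let $Q'$ be a quiver with $p(\gamma^j)$ loops at the vertex $j$, and $-(\gamma^i,\gamma^j)$ arrows joining distinct vertices $i$ and $j$. Then $H=\GL(k)/\C^\times$, and $W$ is obtained from $\Rep(Q',k)$ by removing one trivial summand for each loop. If $S$ is a maximal torus of $H$, it follows that
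\begin{equation}\label{localrank}
\dim W-\dim H=p(\alpha)-\sum_jp(\gamma^j),\qquad\dim W^S=\sum_j(k_j-1)\,p(\gamma^j).
\end{equation}

\emph{Condition (i) is necessary.} Assume that $X$ is non-empty, normal and of the expected dimension. Let $(H,W)$ be the slice at a closed orbit whose stabilizer has minimal dimension. The cone $N_W$ is normal of the expected dimension, so $(H,W)$ is $1$-modular. By minimality, $N_W$ consists of nilpotent points, and Lemma~\ref{isotropic} gives $\dim W\leqslant\dim H$. By \eqref{ineq}, $H$ is trivial. So the module is simple and $\alpha\in\Sigma_\lambda$.

From now on we assume (i). Simple modules are dense in $X$, hence each $N_W$ has a closed orbit with finite stabilizer. So the null-fiber for $(Q',k)$ contains a simple module. By \cite[Theorem~1.2]{CB01} and Proposition~\ref{known}, all slices of $X$ are $1$-modular.

\emph{If $X$ is not normal, then (ii) fails.} Lemma~\ref{reduction} and Theorem~\ref{thm_one} give a slice $(H,W)$ of rank one with an element of square zero. Then $H$ is not a torus, so some $k_j$ is at least $2$. We have $\Delta_W(S)=\dim S+1-\dim W^S$, hence $W^S=0$ by \eqref{ineq}. By \eqref{localrank}, $\gamma^j$ is real whenever $k_j\geqslant2$. So the decomposition of $\alpha$ in which each $\gamma^j$ is taken $k_j$ times has defect one and repeats a real root.

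\emph{If (ii) fails, then $X$ is not normal.} Start from a decomposition of defect one in which a real root $\beta$ occurs twice. A term which is not in $\Sigma_\lambda$ can be decomposed further without decreasing the sum of the values of $p$. We do so until all terms are in $\Sigma_\lambda$, treating the two copies of $\beta$ in the same way. By (i), the defect remains equal to one at each step. In particular, the pieces of $\beta$ are real, so a real root is still repeated.

Choose a simple module for each term. We take the same module for equal real terms, and pairwise non-isomorphic modules for the terms which are not real. By \eqref{localrank}, the slice $(H,W)$ at their direct sum has rank one. Moreover, $Q'$ has a vertex $j$ without loops such that $k_j\geqslant2$. A non-zero matrix of square zero in $\mathfrak{gl}_{k_j}$ has square zero on $W$. By Theorem~\ref{thm_one}~(i), $N_W$ is not normal, and neither is $X$.
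\end{proof}

\begin{remark}
In a slice of rank one, remove the loops of $Q'$. Then $k\in\Sigma_0$ and $p(k)=1$, so $Q'$ is an extended Dynkin quiver and $k$ is its minimal imaginary root. These are the isotropic decompositions of Bellamy and Schedler \cite{BS21}, which index the strata of codimension two of the quiver variety $\mu_\alpha^{-1}(\lambda)\GIT G$. Some $k_j$ exceeds $1$ exactly in types $\widetilde D$ and $\widetilde E$. For $\alpha\in\Sigma_\lambda$, the theorem thus says that the fiber is normal if and only if all transverse Kleinian singularities of the quiver variety are of type $A$.
\end{remark}

\section{Rational singularities of the null-fiber}\label{sec_rat}

In higher rank, the Lagrangian of Lemma~\ref{conormal} is no longer a divisor. It can still be detected on the tangent spaces of $N_V$.

\begin{proposition}\label{prop_rat}
Let $(G,V)$ be $1$-modular, and let $\af\subset\gg$ be a non-zero subspace such that $\af\cdot(\af\cdot V)=0$.
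\begin{enumerate}[label=(\roman*)]
\item If $N_V$ has rational singularities, then $\dim\af<\dim V-\dim G$.
\item If $N_V$ is normal and log canonical, then $\dim\af\leqslant\dim V-\dim G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be given by Lemma~\ref{conormal}. It lies in the singular locus of $N_V$. The tangent space of $N_V$ at $m$ has dimension $\dim N_V+\dim\gg^m$. So the part of the first jet scheme of $N_V$ lying above $L$ has dimension at least
\[
\dim V+\dim N_V+\dim\af=2\dim N_V+\dim\af-(\dim V-\dim G).
\]
The jets above the smooth locus give a component of dimension $2\dim N_V$. Now the jet schemes of a local complete intersection variety are irreducible if it has rational singularities \cite[Theorem~0.1]{Mus01}. They are equidimensional if it is normal and log canonical \cite[Theorem~1.3]{EM04}.
\end{proof}

\begin{corollary}\label{cor_bipartite}
Let $Q$ be a quiver.
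\begin{enumerate}[label=(\roman*)]
\item Let $\alpha\in\Sigma_0$, and let $I$ be a set of pairwise non-adjacent vertices without loops. If $\sum_{i\in I}\lfloor\alpha_i^2/4\rfloor\geqslant\max(p(\alpha),1)$, then $\mu_\alpha^{-1}(0)$ does not have rational singularities.
\item Assume that the underlying graph of $Q$ is bipartite, with spectral radius $r<9/4$. Then $\mu_\alpha^{-1}(0)$ has rational singularities for only finitely many $\alpha\in\Sigma_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) For $i\in I$, choose $K_i\subset\C^{\alpha_i}$ of dimension $\lfloor\alpha_i/2\rfloor$. Each arrow has at most one end in $I$. So Proposition~\ref{prop_rat} applies to $\af:=\bigoplus_{i\in I}\Hom(\C^{\alpha_i}/K_i,K_i)$.

(ii) We have $p(\alpha)\leqslant1+(r/2-1)\,\alpha\cdot\alpha$, with $r/2-1<1/8$. For one of the two classes $I$ of the bipartition, the sum in (i) is at least $\alpha\cdot\alpha/8-\#Q_0/4$.
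\end{proof}

Part (ii) covers all stars with three arms, for which $r<3/\sqrt2$, and the five subspace quiver, for which $r=\sqrt5$. The latter also provides our last result.

\begin{theorem}\label{thm_large}
Let $k\geqslant2$, and let $G=\SL_{28k}\times(\SL_{12k})^5$ act on
\[
V=\bigoplus_{i=1}^5\Hom(\C^{12k},\C^{28k}),
\]
with the $i$-th factor $\SL_{12k}$ acting on the $i$-th summand. Then $(G,V)$ is $k$-large, and $\mu^{-1}(0)$ is a factorial complete intersection which is not log canonical and does not have rational singularities.
\end{theorem}

\begin{proof}
We have $V=\Rep(Q,\alpha)$, where $Q$ is the five subspace quiver and $\alpha=4k\,(7;3,3,3,3,3)$. Each simple root $\varepsilon_i$ satisfies $(\alpha,\varepsilon_i)=-4k$. Let $0<\beta<\alpha$ be a dimension vector, and put $t_i:=\beta_i/\alpha_i$. Following Kac \cite{Kac80}, we write
\[
-(\beta,\alpha-\beta)=-\sum_i(\alpha,\varepsilon_i)\,\alpha_it_i(1-t_i)+\sum_{i\to j}\alpha_i\alpha_j(t_i-t_j)^2 .
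\]
If $0<t_i<1$ for some $i$, then $\alpha_it_i(1-t_i)\geqslant1/2$. Otherwise $|t_i-t_j|=1$ for some arrow. In both cases,
\begin{equation}\label{gap}
-(\beta,\alpha-\beta)\geqslant2k .
\end{equation}

We first check modularity. Let $\xi\in\gg$ be non-zero. View it as an endomorphism of $\bigoplus_i\C^{\alpha_i}$, and let $\beta^1,\dots,\beta^s$ be the dimension vectors of the non-zero spaces $\Ker(\xi-z)^l/\Ker(\xi-z)^{l-1}$, for $z\in\C$ and $l\geqslant1$. Their sum is $\alpha$, and $s\geqslant2$ because $\xi$ is not scalar. The usual count of intertwiners between Jordan forms gives
\[
\Delta_V(\xi)=\sum_j\langle\beta^j,\beta^j\rangle-\langle\alpha,\alpha\rangle=-\frac12\sum_j(\beta^j,\alpha-\beta^j)\geqslant sk .
\]
So if $\Delta_V(\xi)=d$, then $d\geqslant2k$, and $\xi$ has at most $d/k\leqslant d-k$ distinct eigenvalues. By Lemma~\ref{dual}, $(G,V)$ is $k$-modular. By Proposition~\ref{known}, $N_V$ is a factorial complete intersection.

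Next, consider King's stability \cite{Kin94} for $\theta(\beta):=\langle\beta,\alpha\rangle-\langle\alpha,\beta\rangle$. A point $x\in V$ which is not stable has a subrepresentation of dimension vector $\beta$, with $0<\beta<\alpha$ and $\theta(\beta)\leqslant0$. For a given $\beta$, such points form a subset of codimension at least
\[
-\langle\beta,\alpha-\beta\rangle=-\tfrac12(\beta,\alpha-\beta)-\tfrac12\theta(\beta)\geqslant k,
\]
by \eqref{gap}. If $x$ is stable, then $G_x$ consists of scalars, so it is the finite kernel of the action. Moreover, $\GL(\alpha)\cdot x$ is closed in $\{u\neq0\}$ for some semi-invariant $u$. Since $G\cdot x$ is closed in $\GL(\alpha)\cdot x$ and $u$ is $G$-invariant, $G\cdot x$ is closed in $V$. So this orbit is principal, and $(G,V)$ is $k$-large.

Finally, $\dim V-\dim G=176k^2+6$. An off-diagonal block of size $14k\times14k$ in $\liesl_{28k}$ is a subspace $\af$ of dimension $196k^2$ with $\af\cdot(\af\cdot V)=0$. Proposition~\ref{prop_rat} ends the proof.
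\end{proof}

\begin{remark}
For $k\geqslant3$, the quotient $\mu^{-1}(0)\GIT G$ in Theorem~\ref{thm_large} has symplectic, hence rational, singularities by \cite[Theorem~1.1]{HSS20}. As with normality, the failure is invisible on the symplectic reduction.
\end{remark}

\end{document}
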